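\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\title{Intrinsic characterization of harmonic $2$-forms\\ on odd-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calabi's problem asks which closed differential forms are harmonic for some Riemannian metric. The known characterizations of generic forms concern degrees $1$ and $n-1$. We solve the problem for generic $2$-forms on closed manifolds of every odd dimension $n\geq 5$. A closed $2$-form satisfying an explicit transversality condition is harmonic for some smooth metric if and only if it is not exact. Moreover, the cohomology class of its Hodge dual can be any class which pairs positively with the form. In contrast with dimension three, there is neither a dynamical obstruction nor a local one at the singularities.
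\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.} A closed $p$-form $\omega$ on a closed oriented $n$-manifold is \emph{intrinsically harmonic} if
\[
d\star_g\omega=0
\]
for some smooth Riemannian metric $g$. The problem of recognizing such forms goes back to Calabi \cite{Calabi}. He proved that a closed $1$-form with nondegenerate zeros is intrinsically harmonic exactly when it has no zeros of index $0$ or $n$ and every other point lies on a loop along which the form is positive. Farber, Katz and Levine \cite{FKL} studied the resulting foliations, Honda \cite{Honda} proved a dual theorem for $(n-1)$-forms, and Volkov \cite{Volkov} treated $1$-forms with arbitrary zero sets.

These results rest on a convexity property. In degrees $1$ and $n-1$, the possible values of $\star_g\omega$ at a point where $\omega\neq0$ fill the half-space $\{\eta:\omega\wedge\eta>0\}$, so partial solutions can be added. For $2$-forms this set is not convex, and its dimension jumps with the rank of $\omega$. Volkov showed by an example that the natural analogue of Calabi's condition is not sufficient in degree two \cite{Volkov}. Some special classes are known to be intrinsically harmonic, such as symplectic forms and near-symplectic forms on $4$-manifolds \cite{ADK}. To our knowledge, no characterization of generic forms has been available in any degree $1<p<n-1$.

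\paragraph{Regular $2$-forms.} Throughout, $M$ is a closed connected oriented manifold of odd dimension $n=2m+1\geq5$. For a $2$-form $\omega$ and an odd number $c$, we write
\[
\Sigma_c=\{x\in M:\dim\ker\omega_x=c\},\qquad \Sigma=\Sigma_3\cup\Sigma_5\cup\cdots,
\]
and we call $\Sigma$ the \emph{singular locus}.

\begin{defi}\label{def:regular}
A closed $2$-form $\omega$ is \emph{regular} if
\begin{enumerate}
\item it is transverse to the strata of constant rank in $\Lambda^2T^*M$, so that $\Sigma_c$ is a submanifold of codimension $c(c-1)/2$;
\item every component of $\Sigma_3$ contains a \emph{simple point}, that is, a point where $\ker\omega$ is transverse to $\Sigma_3$.
\end{enumerate}
\end{defi}

Regularity plays the role of Calabi's nondegeneracy assumption. It holds for every form of maximal rank, and it is generic in every cohomology class (Lemma \ref{lem:generic}).

\begin{theorem}\label{thm:main}
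Let $\omega$ be a regular closed $2$-form on $M$. Then the following are equivalent:
\begin{enumerate}
\item $\omega$ is intrinsically harmonic;
\item $\omega$ is not exact.
\end{enumerate}
More precisely, for every $\mathbf c\in H^{n-2}(M;\R)$ with $\int_M[\omega]\cup\mathbf c>0$ there is a smooth metric $g$ such that $\star_g\omega$ is closed and represents $\mathbf c$.
\end{theorem}

The theorem has the following consequences and limits.
\begin{enumerate}
\item \emph{Generic forms are harmonic (Corollary \ref{cor:generic}):} in every nonzero class of $H^2(M;\R)$, the generic representative is harmonic for some metric.
\item \emph{Generic abelian connections are Yang--Mills (Corollary \ref{cor:YM}):} on a line bundle with non-torsion Chern class, the generic connection solves the Yang--Mills equation for some metric.
\item \emph{Sharpness (Example \ref{ex:sharp}):} the statement is false in dimension three. In higher dimensions, regularity cannot be weakened to the absence of zeros.
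\end{enumerate}
We do not settle Calabi's problem for $2$-forms in even dimensions, nor in the other intermediate degrees.

\paragraph{Solving for the metric.} The starting point is the method by which Cardona and Kepplinger \cite{CK} characterize transversely vanishing curl eigenforms. They fix the form and treat the metric as the unknown. At a zero they solve for it to infinite order. They then remove the flat remainder with an explicit tensor of low rank, whose denominators vanish only to finite order. We use this scheme at finitely many points of $\Sigma$ (Proposition \ref{prop:local}).

Low-rank corrections also replace the missing convexity. The set of possible Hodge duals of $\omega$ contains two large \emph{linear} families. One is attached to the kernel of $\omega$, and the other to an auxiliary vector field $u$ (Lemma \ref{lem:families}). Within these families, closedness reduces to ordinary differential equations. We solve them along $u$ near $\Sigma$, and along $\ker\omega$ elsewhere. The field $u$ is topologically forced to degenerate at some points of $\Sigma$, and these are the points where the local scheme is needed.

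Three further ideas are borrowed. The use of positive loops in Proposition \ref{prop:near} is Calabi's. Solving an underdetermined equation by letting its coefficients turn, as in Proposition \ref{prop:away}, is in the spirit of Gromov \cite{Gromov}. The integration of flat forms along a hyperbolic flow goes back to Sternberg and Roussarie \cite{Sternberg,Roussarie}.

\paragraph{Structure of the paper.} Section \ref{sec:basic} describes the singular locus and the two linear families. Section \ref{sec:ode} solves the closedness equation near and away from $\Sigma$. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main} and its applications.

\section{Regular $2$-forms and their Hodge duals}\label{sec:basic}

We fix a positive volume form $\mu$ and define a vector field $R$ by $\iota_R\mu=\omega^m$. It is divergence free, vanishes exactly on $\Sigma$, and spans $\ker\omega$ on $M\setminus\Sigma$.

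\subsection{The singular locus}

If $\omega$ is regular, then $\Sigma$ is a compact finite union of submanifolds of codimension at least $3$. Hence $M\setminus\Sigma$ is connected. Also, $\omega$ has no zeros, since $n(n-1)/2>n$. The first lemma is a standard transversality statement, compare \cite{Martinet}.

\begin{lemma}\label{lem:generic}
Let $\omega_0$ be closed. Then $\omega_0+d\theta$ is regular for a residual set of smooth $1$-forms $\theta$.
\end{lemma}
\begin{proof}
The $2$-jet of $\theta$ maps submersively onto the space of $1$-jets of closed $2$-forms, so Thom's transversality theorem applies to these jets. This gives the first condition.

A point of $\Sigma_3$ with kernel $K$ is simple exactly when the map $K\to\Lambda^2K^*$, $v\mapsto(\nabla_v\omega)|_K$, is invertible. Its determinant is a nonzero polynomial in the derivatives of $\omega$, as one sees from the closed form
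\[
\sum_{i=1}^{m-1}dx_{2i-1}\wedge dx_{2i}+y_1\,dy_2\wedge dy_3+y_2\,dy_3\wedge dy_1-2y_3\,dy_1\wedge dy_2 .
\]
The non-simple jets therefore have codimension at least $4$. So the simple points are generically dense in $\Sigma_3$.
\end{proof}

From now on $\omega$ is regular.

\begin{lemma}\label{lem:hyperbolic}
Near a simple point $p$ we have $|R|\geq C\operatorname{dist}(\cdot,\Sigma)$ for some $C>0$. After possibly replacing $R$ by $-R$, the linearization of $R$ normal to $\Sigma$ has one positive eigenvalue and two eigenvalues with negative real part.
\end{lemma}
\begin{proof}
Let $K=\ker\omega_p$. Differentiating $\iota_R\omega=0$ shows that $DR_p$ takes values in $K$. Moreover, $DR_p(v)=0$ if and only if $\omega^{m-1}\wedge\nabla_v\omega=0$. This means that $(\nabla_v\omega)|_K=0$, that is, $v\in T_p\Sigma$. Thus $DR_p|_K$ is invertible, which gives the estimate.

This map is traceless because $R$ is divergence free. An invertible traceless real $3\times3$ matrix has no imaginary eigenvalue, and the real parts of its eigenvalues take both signs.
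\end{proof}

\subsection{Hodge duals as bivectors}

We identify a bivector $\pi$ with the $(n-2)$-form, also denoted by $\pi$, which satisfies $\beta\wedge\pi=\beta(\pi)\mu$ for all $2$-forms $\beta$. In particular, we can speak of closed bivector fields. We set $\tr\pi=\omega(\pi)$, so that
\[
\omega\wedge\pi=(\tr\pi)\mu,\qquad \tr(u\wedge V)=\omega(u,V).
\]
An $(n-2)$-form $\zeta$ is \emph{$u$-horizontal} if $\iota_u\zeta=0$. Where $u\neq0$, this means that $\zeta=u\wedge V$ for some vector field $V$.

A \emph{cometric} is a smooth positive definite section $G$ of $\operatorname{Sym}^2TM$. Writing $G=\sum e_i\otimes e_i$ in a local frame, we define
\[
\pi(G)=\sum_{i<j}\omega(e_i,e_j)\,e_i\wedge e_j .
\]
The image of $\pi(G)$ is the orthogonal complement of $\ker\omega$. If $T$ is a bundle automorphism preserving $\omega$, then
\begin{equation}\label{eq:equivariance}
\pi(T_*G)=T_*\pi(G).
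\end{equation}

\begin{lemma}\label{lem:conformal}
For every cometric $G$ there is a metric $g$ with $\star_g\omega=\pi(G)$.
\end{lemma}
\begin{proof}
For $g=hG^{-1}$ we have $\star_g\omega=h^{n/2-2}(\operatorname{vol}_{G^{-1}}/\mu)\,\pi(G)$. Since $n\neq4$, we can choose $h>0$ so that the factor equals one.
\end{proof}

Our task is therefore to find $G$ such that $\pi(G)$ is closed.

\subsection{Two linear families}

A bivector $\pi=\sum x_i\wedge y_i$ determines the endomorphism
\[
\Lambda(v)=\sum\big(\omega(v,y_i)x_i-\omega(v,x_i)y_i\big).
\]
Suppose that $\pi=\pi(G)$, and write $\omega=\sum\kappa_i\,e^{2i-1}\wedge e^{2i}$ in an orthonormal coframe. Then $\Lambda$ acts as $\kappa_i^2$ on the $i$-th plane and as zero in the remaining direction.

\begin{defi}
Let $u$ be a vector field with $\iota_u\omega\neq0$. A cometric $G$ is \emph{adapted} to $u$ if the largest eigenvalue $\lambda$ of $\Lambda$ has a two-dimensional eigenspace $P$, and $u\in P$. The \emph{gap} $\gamma>0$ is the difference between $\lambda$ and the next eigenvalue.
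\end{defi}

In this case, let $N$ be the $\omega$-orthogonal complement of $P$. It is also the $G$-orthogonal complement, and
\[
\pi(G)=\lambda\,u\wedge w+\pi_N,
\]
where $w\in P$, $\omega(u,w)=1$ and $\pi_N\in\Lambda^2N$. The bundles $P$ and $N$ are smooth even where the rank of $\omega$ jumps.

\begin{remark}\label{rem:adapt}
Any cometric $G$ can be made adapted on $\{\iota_u\omega\neq0\}$. Since $\omega(u,G\iota_u\omega)=|\iota_u\omega|_G^2>0$, the form $\omega$ is nondegenerate on the plane $P=\langle u,G\iota_u\omega\rangle$. Let $N$ be its $\omega$-orthogonal complement, and let $G_P,G_N$ be the images of $G$ under the projections of $P\oplus N$. For a positive function $k$ put
\[
G^{(k)}=kG_P+G_N .
\]
Then $\pi(G^{(k)})=k^2\pi(G_P)+\pi(G_N)$, so $G^{(k)}$ is adapted wherever $k$ is large enough. Where $G$ is already adapted, $G^{(1)}=G$ and $G^{(k)}$ is adapted for all $k\geq1$.
\end{remark}

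\begin{lemma}\label{lem:families}
Let $G$ be a cometric.
\begin{enumerate}
\item Suppose that $G$ is adapted to $u$ on an open set $U$. Let $\zeta$ be $u$-horizontal, with compact support in $U$ and $\tr\zeta>-\gamma$ on $U$. Then $\pi(G)+\zeta=\pi(G')$ for some cometric $G'$.
\item Let $\zeta$ be $R$-horizontal with compact support in $M\setminus\Sigma$. Then $\pi(G)+\zeta=\pi(G')$ for some cometric $G'$.
\item The conclusion of Item 2 also holds near a simple point if $\zeta$ is $R$-horizontal and flat along $\Sigma$. In this case $G'=G$ on $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Item 1, write $\zeta=u\wedge(aw+V_N)$ with $a=\tr\zeta$ and $V_N\in N$. The number $\lambda'=\lambda+a$ exceeds all eigenvalues of $\Lambda|_N$, and in particular it is positive. Rescaling $G$ on $P$ gives a cometric $G_1$ with $\pi(G_1)=\lambda'u\wedge w+\pi_N$.

For a section $h$ of $N$, define
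\[
Tu=u,\qquad Tw=w+h,\qquad Tx=x+\omega(h,x)u\quad(x\in N).
\]
This automorphism preserves $\omega$, and $T_*\pi_N=\pi_N-u\wedge\Lambda h$. By \eqref{eq:equivariance},
\[
\pi(T_*G_1)=\pi(G)+a\,u\wedge w+u\wedge(\lambda'-\Lambda)h .
\]
We take $h=(\lambda'-\Lambda|_N)^{-1}V_N$ and $G'=T_*G_1$. Outside $\supp\zeta$ we have $G'=G$.

For Item 2, write $\zeta=R\wedge V$. If $\ell$ is a $1$-form with $\ell(R)=0$, then the shear $Tx=x+\ell(x)R$ preserves $\omega$, and
\[
\pi(T_*G)=\pi(G)+R\wedge\iota_\ell\pi(G).
\]
Off $\Sigma$, the bivector $\pi(G)$ is nondegenerate on $TM/\langle R\rangle$. So there is a unique $\ell$ with $\ell(R)=0$ and $\iota_\ell\pi(G)\equiv V$ modulo $R$.

For Item 3, we examine the denominators in this solution. Use a $G$-orthonormal frame, in which $\pi(G)$ is a skew matrix $A$ with kernel $\langle R\rangle$. We may take $V=|R|^{-2}\iota_{R^\flat}\zeta$, which is orthogonal to $R$. Then $\ell$ is obtained from $V$ by inverting $A^t+RR^t$, whose determinant is a smooth positive multiple of $|R|^4$. Hence $\ell$ is a flat form divided by $|R|^6$. By Lemma \ref{lem:hyperbolic}, it extends smoothly by zero over $\Sigma$.
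\end{proof}

\section{Solving the closedness equation along vector fields}\label{sec:ode}

Both results of this section use the following observation. Let $X=\partial_s$ in a flow box $[s_0,s_1]\times\Delta$, where $\Delta$ is a closed disk in $\R^{n-1}$, and let $E$ be an $(n-2)$-form. Then
\begin{equation}\label{eq:primitive}
\theta=\int_{s_0}^s\iota_XE\,ds'\qquad\text{satisfies}\qquad\iota_X(E-d\theta)=0 .
\end{equation}
Indeed, $\iota_X\theta=0$, so $\iota_Xd\theta=\mathcal L_X\theta=\iota_XE$.

\subsection{Near the singular locus}

\begin{prop}\label{prop:near}
Let $B\subset\Sigma_3$ be a finite disjoint union of closed balls, and let $G$ be a cometric on $M$ such that $\pi(G)$ is closed near $B$. Suppose that $G$ is adapted to $u$ on an open set $U\supset\Sigma\setminus B$, and that no nonconstant orbit segment of $u$ lies in $\Sigma$.

Then there are an $(n-3)$-form $\theta$ on $M$ and a $u$-horizontal form $\zeta$, with compact support in $U$ and $\tr\zeta>-\gamma$ on $U$, such that
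\[
\pi(G)+\zeta=d\theta\quad\text{near }\Sigma .
\]
\end{prop}
\begin{proof}
The orbit of any $x\in\Sigma\setminus B$ contains points outside $\Sigma$ arbitrarily close to $x$, on both sides. So $x$ lies in the interior of arbitrarily small flow boxes of $u$ which are contained in $U\setminus B$ and whose two ends are disjoint from $\Sigma$. We call such boxes \emph{transient}. In each transient box we fix a function $\rho(s)$ which vanishes near the two ends and equals $1$ near $\Sigma$.

\emph{Step 1: a horizontal correction.} By the Poincar\'e lemma, there is a form $\theta_0$ on $M$ such that $E=\pi(G)-d\theta_0$ vanishes near $B$. Cover the compact set $\Sigma\cap\supp E$ by the interiors of finitely many transient boxes. Choose functions $\chi_j$, supported in these interiors, whose sum is $1$ near that set. Let $\theta_j$ be given by \eqref{eq:primitive} for $\chi_jE$, multiplied by $\rho$. Then
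\[
\zeta_0=\sum_j(d\theta_j-\chi_jE)
\]
has compact support in $U\setminus B$ and is $u$-horizontal near $\Sigma$. Near $\Sigma$ we also have $\pi(G)+\zeta_0=d(\theta_0+\sum_j\theta_j)$.

\emph{Step 2: positive exact forms.} We claim that for each $x\in\Sigma\setminus B$ there is an exact form $\zeta_x$, compactly supported in $U\setminus B$ and $u$-horizontal near $\Sigma$, such that
\[
\tr\zeta_x\geq0\ \text{ on }\Sigma,\qquad \tr\zeta_x(x)>0 .
\]
Take a transient box $Q$ around $x$, so small that $\omega(u,V_0)>0$ on $Q$ for an open cone of constant vectors $V_0$ on $\Delta$. Let $\Sigma'$ and $x'$ be the projections of $\Sigma\cap Q$ and $x$ to $\Delta$. The compact set $\Sigma'$ has Hausdorff dimension at most $n-3$. Hence it has measure zero and does not disconnect $\inte\Delta$.

For almost every $V_0$ in the cone, there is a segment in direction $V_0$ which contains $x'$ and has its endpoints in $\inte\Delta\setminus\Sigma'$. Close it up to a loop by an arc in $\inte\Delta\setminus\Sigma'$. Convolve the current of this loop with a nonnegative kernel of small support which is positive at the origin. The result is a divergence-free vector field $V$, compactly supported in $\inte\Delta$. On $\Sigma'$ it is a nonnegative multiple of $V_0$, and at $x'$ it is a positive multiple.

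Since $H^{n-2}_c(\R^{n-1})=0$, we have $\iota_V\operatorname{vol}_\Delta=d\sigma$ with $\sigma$ compactly supported in $\inte\Delta$. For the appropriate sign, the form $\zeta_x=\pm d(\rho\sigma)$ is a positive multiple of $u\wedge V$ near $\Sigma\cap Q$. This proves the claim.

\emph{Step 3: conclusion.} The set $\Sigma\cap\supp\zeta_0$ is compact. Adding large multiples of finitely many $\zeta_x$ to $\zeta_0$, we obtain a form whose trace is nonnegative on $\Sigma$. In a neighborhood of $\Sigma$, this form is $u$-horizontal, and its trace exceeds $-\gamma$ at points of $U$. Multiply it by a function with values in $[0,1]$ which is supported in that neighborhood and equals $1$ near $\Sigma$. This gives $\zeta$.
\end{proof}

\subsection{Away from the singular locus}

The flow of $R$ preserves $\omega$ and identifies the spaces $TM/\langle R\rangle$ along each orbit in $M\setminus\Sigma$. We say that $u$ is \emph{spanning} on an open set $W\subset M\setminus\Sigma$ if, along every nonconstant orbit segment of $R$ in $W$, the values of $u$ span $TM/\langle R\rangle$ under this identification.

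\begin{prop}\label{prop:away}
Let $W\subset M\setminus\Sigma$ be an open set meeting every orbit of $R$ in $M\setminus\Sigma$. Suppose that $u$ is spanning on $W$ and that $\iota_u\omega\neq0$ there. Then every $(n-2)$-form $E$ with compact support in $M\setminus\Sigma$ and $\tr E\geq0$ can be written as
\[
E=d\theta+\zeta+\zeta' .
\]
Here $\zeta$ is $u$-horizontal with compact support in $W$ and $\tr\zeta\geq0$, and $\zeta'$ is $R$-horizontal with compact support in $M\setminus\Sigma$.
\end{prop}
\begin{proof}
Every point of $M\setminus\Sigma$ lies in the interior of a flow box $I\times\Delta$ of $R$ such that $J\times\Delta\subset W$ for some interval $J\subset I$. In this box $\omega$ is the pullback of a symplectic form on $\Delta$, and $\mu=ds\wedge\omega^m$. We denote by a bar the projection of vectors and bivectors to $\Delta$.

For $y\in\Delta$, consider the linear map
\begin{equation}\label{eq:moment}
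V\longmapsto\int_J\bar u(s,y)\wedge\bar V(s,y)\,ds\ \in\Lambda^2T_y\Delta ,
\end{equation}
defined on vector fields $V$ on $J\times\Delta$ which satisfy $\omega(u,V)=0$ and vanish for $s$ near $\partial J$. We claim that its image is the space of all bivectors of trace zero.

The image is clearly contained in that space. Conversely, suppose that $\beta\in\Lambda^2T_y^*\Delta$ annihilates the image. Then
\[
\iota_{\bar u(s)}\beta=c(s)\,\iota_{\bar u(s)}\omega\qquad\text{for all }s\in J .
\]
The function $c$ is continuous and takes values among the finitely many eigenvalues of $\omega^{-1}\beta$. So it is constant. Since the vectors $\bar u(s)$ span $T_y\Delta$, we get $\beta=c\,\omega$, which proves the claim.

After shrinking $\Delta$, we may therefore choose fields $V_1,\dots,V_k$ whose images under \eqref{eq:moment} form a basis of the trace-free bivectors at every $y\in\Delta$.

A nonnegative partition of unity reduces the proposition to the case where $E$ is supported in the interior of one such box. Put $b(y)=\int_I\bar E\,ds$. This bivector field has compact support in $\inte\Delta$, and $\tr b=\int_I\tr E\,ds\geq0$. Choose $w$ on $J\times\Delta$ with $\omega(u,w)=1$, and a function $\varphi(s)\geq0$ of integral $1$ supported in $\inte J$. The bivector
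\[
b-(\tr b)\int_J\varphi\,\bar u\wedge\bar w\,ds
\]
has trace zero. Hence there are smooth functions $a_i(y)$, compactly supported in $\inte\Delta$, such that
\[
\zeta=u\wedge\Big((\tr b)\,\varphi\,w+\sum_ia_iV_i\Big)\qquad\text{satisfies}\qquad\int_I(\bar E-\bar\zeta)\,ds=0 .
\]
We have $\tr\zeta=(\tr b)\varphi\geq0$. The displayed identity says that $\int_I\iota_R(E-\zeta)\,ds=0$. So the form $\theta$ given by \eqref{eq:primitive} for $E-\zeta$ has compact support in the interior of the box. We set $\zeta'=E-\zeta-d\theta$.
\end{proof}

\section{Intrinsically harmonic $2$-forms}\label{sec:proof}

\subsection{Preparatory results}

A vector field $u$ with $\iota_u\omega\neq0$ along all of $\Sigma$ need not exist, because the bundle $TM/\ker\omega$ over $\Sigma_3$ has rank equal to $\dim\Sigma_3$. The next proposition deals with the points where $u$ degenerates. Its proof is postponed to Section \ref{subsec:local}.

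\begin{prop}\label{prop:local}
Every simple point has an open neighborhood $O$, and a nowhere-zero covector field $\xi$ along $\Sigma\cap O$ annihilating $T\Sigma$, with the following properties.
\begin{enumerate}
\item No complete orbit of $R$ in $M\setminus\Sigma$ is contained in $O$.
\item Let $C\subset\Sigma\cap O$ be compact, and let $G$ be a cometric defined near $C$ with $\iota_\xi\pi(G)\neq0$ on $C$. Then there is a cometric $G'$ near $C$ such that $G'=G$ on $\Sigma$ and $\pi(G')$ is closed.
\end{enumerate}
\end{prop}

We use it to construct the data required in Section \ref{sec:ode}.

\begin{lemma}\label{lem:data}
There exist a vector field $u$ and a cometric $G$ on $M$, a finite disjoint union of closed balls $B\subset\Sigma_3$, and open sets $W\subset U$, which satisfy the hypotheses of Propositions \ref{prop:near} and \ref{prop:away}.
\end{lemma}
\begin{proof}
\emph{Step 1: the zeros of $\iota_u\omega$ on $\Sigma$.} Along $\Sigma_c$, a vector field $u$ defines a section of $TM/\ker\omega$. This bundle has rank $n-c$, while $\dim\Sigma_c=n-c(c-1)/2$. For generic $u$ the section has no zeros when $c\geq5$, and it has isolated zeros when $c=3$. Since $\Sigma$ is compact, there are finitely many.

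The simple points form an open set meeting every component of $\Sigma_3$. A compactly supported isotopy of $\Sigma_3$, lifted to $TM/\ker\omega$, moves the zeros to simple points $p_i$. We modify $u$ accordingly.

Choose pairwise disjoint neighborhoods $O_i^+$ of the $p_i$ as in Proposition \ref{prop:local}. Choose smaller neighborhoods $O_i\Subset O_i^+$, and small closed balls $B_i\subset\Sigma\cap O_i$ centered at $p_i$. Put $B=\bigcup B_i$.

Along $\Sigma$ near $B_i$, the kernel of $\omega$ is complementary to $T\Sigma$, so $\xi$ is nonzero on it. Tilting $T\Sigma$ in a kernel direction gives a complement $D$ of $\ker\omega$ with $\xi|_D\neq0$ everywhere. After adding a section of $\ker\omega$ to $u$, we may assume that $u\in D$ along $\Sigma$ near $B$.

\emph{Step 2: a generic perturbation.} We perturb $u$ on $M$ so that
\begin{itemize}
\item[(a)] no nonconstant orbit segment of $u$ lies in $\Sigma$;
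\item[(b)] $u$ is spanning on $M\setminus\Sigma$.
\end{itemize}
Both properties follow from jet transversality. For (a), an orbit segment in $\Sigma$ has a subsegment in a single stratum, because the rank is lower semicontinuous. Tangency of order $n$ between a nonconstant orbit and a stratum is a condition of codimension greater than $n$. For (b), the classes of $u,\mathcal L_Ru,\dots,\mathcal L_R^{2n}u$ in $TM/\langle R\rangle$ are independent jet coordinates. They fail to span on a set of codimension $n+3$.

If the perturbation is small, then $\iota_u\omega\neq0$ on $\Sigma\setminus\inte B$. Moreover, we can tilt $D$ slightly so that it contains the new $u$ near $\partial B$, while keeping $\xi|_D\neq0$.

\emph{Step 3: the solution near $B$.} Take a cometric near $B$ for which $D$ is orthogonal to $\ker\omega$ along $\Sigma$. Using Remark \ref{rem:adapt} and a cut-off function, make it adapted to $u$ near $\partial B$. This preserves the orthogonality, since the plane $P$ of that remark lies in $D$. The associated bivector has image $D$ along $\Sigma$, so its contraction with $\xi$ is nonzero.

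Proposition \ref{prop:local} gives a cometric $G_1$ such that $\pi(G_1)$ is closed near $B$ and $G_1$ is adapted to $u$ at the points of $\Sigma$ near $\partial B$. Extend $G_1$ to $M$.

In a neighborhood of $\partial B$ in $M$, the top eigenspace of $\Lambda$ is still two-dimensional. Replace $u$ there by its orthogonal projection to this eigenspace, cutting off inside $\bigcup O_i$. Now $G_1$ is adapted to $u$ on a neighborhood of $\partial B$ in $M$. The restriction $u|_\Sigma$ is unchanged, so (a) persists. Property (b) persists outside $\bigcup\overline{O_i}$.

\emph{Step 4: the set $W$.} Let
\[
Z=\{\iota_u\omega=0\},\qquad A=Z\cup\bigcup\overline{O_i},\qquad F=M\setminus\bigcup O_i^+ .
\]
The $R$-orbit of each $x\in F$ meets the open set $M\setminus A$. This is clear if $x\notin Z$. If $x\in Z$, then $x\notin\Sigma$, and by (b) the orbit has points outside $Z$ arbitrarily close to $x$.

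Since $F$ is compact, there is an open set $W_0\Subset M\setminus A$ which meets the orbit of every point of $F$. By Item 1 of Proposition \ref{prop:local}, every orbit in $M\setminus\Sigma$ meets $F$. So $W=W_0\setminus\Sigma$ satisfies the hypotheses of Proposition \ref{prop:away}.

\emph{Step 5: the cometric.} The compact set $Q=\overline{W_0}\cup(\Sigma\setminus\inte B)$ is disjoint from $Z$. It meets $B$ only in $\partial B$, and $G_1$ is adapted near $\partial B$. Hence we can choose a function $k\geq1$, equal to $1$ near $B$, such that $G_1^{(k)}$ is adapted near $Q$.

Let $\chi:M\to[0,1]$ equal $1$ near $Q$ and be supported in $M\setminus Z$. We also require that $\supp\chi$ meet $B$ only in the open set where $G_1$ is adapted. Then
\[
G=\chi\,G_1^{(k)}+(1-\chi)G_1
\]
equals $G_1$ near $B$, and it is adapted to $u$ on a neighborhood $U$ of $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

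Suppose that $\star_g\omega$ is closed. Since $\int_M\omega\wedge\star_g\omega>0$, Stokes' theorem shows that $\omega$ is not exact.

Conversely, if $\omega$ is not exact, Poincar\'e duality provides a class $\mathbf c$ with $\int_M[\omega]\cup\mathbf c>0$. Fix any such class. The space $H_2(M;\R)$ is spanned by closed oriented surfaces. By general position, these can be chosen embedded and disjoint from $\Sigma$, because $n\geq5$ and $\dim\Sigma\leq n-3$. A linear combination of their Thom forms is a closed representative $\kappa$ of $\mathbf c$ which vanishes near $\Sigma$.

Take $u,G,B,W,U$ from Lemma \ref{lem:data}. Proposition \ref{prop:near} gives forms $\zeta_1$ and $\theta_1$ with $\pi(G)+\zeta_1=d\theta_1$ near $\Sigma$. For a constant $L>0$, the form
\[
E_0=d\theta_1+L\kappa-\pi(G)-\zeta_1
\]
has compact support in $M\setminus\Sigma$. We fix $L$ so large that $\int_M\omega\wedge E_0>0$.

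Choose a function $\nu\geq0$, compactly supported in $M\setminus\Sigma$, with $\int_M\nu\mu=\int_M\omega\wedge E_0$. Since $M\setminus\Sigma$ is connected,
\[
\nu\mu-\omega\wedge E_0=d\tau
\]
for an $(n-1)$-form $\tau$ with compact support in $M\setminus\Sigma$. On this set $\omega$ has rank at least $4$, so $\omega\wedge\cdot:\Lambda^1\to\Lambda^3$ is injective. Dually, $\omega\wedge\cdot:\Lambda^{n-3}\to\Lambda^{n-1}$ is surjective. We can therefore write $\tau=\omega\wedge\theta_2$, with $\theta_2$ compactly supported in $M\setminus\Sigma$. The form $E=E_0+d\theta_2$ then satisfies $\tr E=\nu\geq0$.

Proposition \ref{prop:away} gives $E=d\theta_3+\zeta_2+\zeta'$. Substituting the definition of $E$, we obtain
\begin{equation}\label{eq:final}
\pi(G)+(\zeta_1+\zeta_2)+\zeta'=L\kappa+d(\theta_1+\theta_2-\theta_3).
\end{equation}
The form $\zeta_1+\zeta_2$ is $u$-horizontal, has compact support in $U$, and has trace greater than $-\gamma$ on $U$. By Item 1 of Lemma \ref{lem:families}, we have $\pi(G)+\zeta_1+\zeta_2=\pi(G')$ for some cometric $G'$. By Item 2 applied to $G'$, the left-hand side of \eqref{eq:final} equals $\pi(G'')$ for some cometric $G''$.

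Thus $\pi(L^{-1/2}G'')=L^{-1}\pi(G'')$ is closed and represents $\mathbf c$. Lemma \ref{lem:conformal} provides the metric. \qed

\subsection{Proof of Proposition \ref{prop:local}}\label{subsec:local}

By Lemma \ref{lem:hyperbolic}, near a simple point $p$ the set $\Sigma$ is a normally hyperbolic manifold of zeros of $R$. We may assume that there is exactly one unstable direction, since the sign of $R$ is irrelevant here.

We use the stable manifold theorem in the following form, see \cite{Fenichel}. Suppose that a smooth vector field vanishes on a submanifold and has no imaginary eigenvalues normal to it. Then the local stable manifolds of the zeros are smooth, depend smoothly on the zero, and form a submanifold to which the field is tangent. In our case this submanifold is a hypersurface $Y\supset\Sigma$.

Choose coordinates $(t,x,y)\in\R\times\R^{n-3}\times\R^2$ centered at $p$, with $Y=\{t=0\}$ and $\Sigma=\{t=0,\,y=0\}$. Then $R(t)=a\,t$ for a smooth function $a$ with $a(p)>0$. After a linear change in $y$, there are $\epsilon>0$ and a small neighborhood $O$ of $p$ such that
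\[
a\geq\epsilon\ \text{ near }\overline O,\qquad R(|y|^2)\leq-\epsilon|y|^2\ \text{ on }Y\cap O .
\]
An orbit which stays in $O$ for all time has $t=0$, by the first inequality. It then has $y=0$, by the second inequality in backward time. This proves Item 1.

We take $\xi=dt$ and prove Item 2. All constructions take place near $C$, and we shrink the neighborhood when necessary.

\subsubsection{Solving to infinite order along $Y$}

Write $\pi(G)=\eta_t+dt\wedge\eta'_t$, where $\eta_t$ and $\eta_t'$ are forms on $Y$. Then
\[
d\pi(G)=d_Y\eta_t+dt\wedge F_t,\qquad F_t=\partial_t\eta_t-d_Y\eta'_t .
\]
The form $\eta_t$ is the contraction of a volume form on the slice $\{t\}\times Y$ with the vector field $\iota_{dt}\pi(G)$, which is tangent to the slice. A direct computation gives
\[
\iota_{dt}\pi(G)=G\alpha,\qquad\text{where }\alpha=\iota_{G\,dt}\,\omega .
\]
By assumption $\alpha\neq0$. Since $\alpha$ vanishes on the vector $G\,dt$, which is transverse to the slices, it is nonzero on $\ker dt$. Choose a vector field $e\in\ker dt$ with $\alpha(e)=1$.

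For any vector field $X\in\ker dt$, the symmetric tensor
\[
S_X=X\otimes e+e\otimes X-\alpha(X)\,e\otimes e
\]
satisfies $S_X\,dt=0$ and $S_X\alpha=X$. Therefore
\begin{equation}\label{eq:control}
\iota_{dt}\pi(G+S_X)=\iota_{dt}\pi(G)+X .
\end{equation}
So we can add any prescribed form to $\eta_t$. If that form vanishes on $\Sigma$, then $G$ is unchanged on $\Sigma$ and remains positive nearby.

We first make $\eta_0$ closed. Let $\mathcal K$ be the homotopy operator on $Y$ associated with the retraction $(x,y)\mapsto(x,sy)$. The pullback of $\eta_0$ to $\Sigma$ vanishes, since $\dim\Sigma=n-3$. Hence
\[
\eta_0=d_Y\mathcal K\eta_0+\mathcal Kd_Y\eta_0 .
\]
The last term vanishes at the points of $\Sigma$. Subtracting it by means of \eqref{eq:control}, we achieve $d_Y\eta_0=0$.

Next suppose that $F_t=O(t^k)$ for some $k\geq0$. Replace $G$ by $G+t^{k+1}S_X$, with $X$ independent of $t$. This leaves $\eta_0$ unchanged and changes $d_Y\eta_t'$ by $O(t^{k+1})$. By \eqref{eq:control}, it changes $\partial_t\eta_t$ by $(k+1)t^k$ times an arbitrarily prescribed form on $Y$, up to $O(t^{k+1})$. So a suitable $X$ gives $F_t=O(t^{k+1})$.

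These corrections are all defined over one neighborhood of $C$ in $Y$, since $\alpha$ and $e$ stay the same. By Borel's lemma, we obtain a smooth cometric, still denoted by $G$ and unchanged on $\Sigma$, for which $d_Y\eta_0=0$ and $F_t$ is flat along $Y$. Put
\[
E=\int_0^tF_s\,ds .
\]
This form is flat along $Y$. We have $\partial_t(\eta_t-E)=d_Y\eta'_t$, and consequently $d_Y(\eta_t-E)=d_Y\eta_0=0$. Thus $\pi(G)-E$ is closed.

\subsubsection{Removing the flat remainder}

Cut off $E$ outside a neighborhood of $C$, so that it has compact support in $O$. Extend $R$ from $O$ to $\R^n$ so that it equals $t\,\partial_t$ outside a compact set and $R(t)=a\,t$ holds everywhere, with $a$ bounded below by some $\epsilon_0>0$. Let $\phi_s$ be its flow.

For $s\geq0$ we have $|t\circ\phi_{-s}|\leq e^{-\epsilon_0s}|t|$. The derivatives of $\phi_{-s}$ of each positive order grow at most exponentially in $s$. On the other hand, each derivative of $\iota_RE$ is $O(|t|^N)$ for every $N$. It follows that
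\[
\theta=\int_0^\infty\phi_{-s}^*(\iota_RE)\,ds
\]
converges with all derivatives, uniformly on compact sets, and is flat along $Y$. It satisfies $\iota_R\theta=0$ and $\mathcal L_R\theta=\iota_RE$.

Hence $\zeta=d\theta-E$ is $R$-horizontal and flat along $\Sigma$. Near $C$, the form
\[
\pi(G)+\zeta=(\pi(G)-E)+d\theta
\]
is closed. By Item 3 of Lemma \ref{lem:families}, it equals $\pi(G')$ for a cometric $G'$ which agrees with $G$ on $\Sigma$. \qed

\begin{remark}
For a harmonic $2$-form in dimension three, $R$ is locally a positive multiple of a gradient. Its linearization at a zero must then have real eigenvalues. Proposition \ref{prop:local} shows that there is no such restriction for $n\geq5$. The normal linearization of $R$ at a simple point may be a saddle-focus.
\end{remark}

\subsection{Applications of the intrinsic characterization}

Combining Theorem \ref{thm:main} with Lemma \ref{lem:generic}, we obtain the following.

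\begin{corollary}\label{cor:generic}
Let $\omega_0$ be a closed, non-exact $2$-form on $M$. For a residual set of smooth $1$-forms $\theta$, the form $\omega_0+d\theta$ is intrinsically harmonic. In particular, intrinsically harmonic forms are $C^\infty$-dense in every nonzero class of $H^2(M;\R)$.
\end{corollary}

A unitary connection on a line bundle is Yang--Mills exactly when its curvature is harmonic. The previous corollary therefore has the following reformulation for integral classes.

\begin{corollary}\label{cor:YM}
Let $\mathcal E\to M$ be a Hermitian line bundle whose first Chern class is not torsion. There is a residual set of unitary connections on $\mathcal E$, each of which is Yang--Mills for some smooth metric on $M$.
\end{corollary}

We end by showing that the hypotheses on the dimension and on the rank are both needed.

\begin{example}\label{ex:sharp}
On $T^3=(\R/2\pi\mathbb Z)^3$, let $\omega_0=\iota_X(dx\wedge dy\wedge dz)$, where
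\[
X=(\tfrac12+\cos z)\,\partial_x+\sin z\,\partial_y .
\]
This form is closed and nowhere zero. It is not exact, because $\int\omega_0\wedge dx\neq0$.

The field $X$ has closed orbits $\Gamma_0\subset\{z=0\}$ and $\Gamma_\pi\subset\{z=\pi\}$, which run in opposite directions, so $\Gamma_0+\Gamma_\pi$ is null-homologous. For any metric, $\star_g\omega_0$ is positive on both orbits and hence cannot be closed. Thus Theorem \ref{thm:main} fails in dimension three, even for forms of maximal rank.

For $n\geq5$, pull $\omega_0$ back to $T^3\times S^{n-3}$. The same argument applies to the leaves $\Gamma_0\times S^{n-3}$ and $\Gamma_\pi\times S^{n-3}$ of its kernel. This gives a nowhere-zero, non-exact closed $2$-form which is not intrinsically harmonic. By Corollary \ref{cor:generic}, in odd dimensions it is nevertheless a $C^\infty$-limit of intrinsically harmonic forms.
\end{example}

\end{document}
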